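\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{algorithm}[equation]{Algorithmic Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{Z}_{\ge0}}
\newcommand{\on}{{\overline{n}}}
\newcommand{\bbY}{\mathbf{Y}}
\newcommand{\St}{\mathbf{Sc}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\hor}{\mathsf{hor}}
\newcommand{\vrt}{\mathsf{vrt}}
\newcommand{\bbs}{\mathsf{bs}}
\newcommand{\hb}{\mathsf{hbs}}
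\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}

\begin{document}

\title[Demazure operators and staircase Cauchy identities]
{Demazure operators and Cauchy identities for staircase matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid for all shapes, of the positive and the alternating
Cauchy identities for staircase matrices that form the main theorem of
Khoroshkin and Makedonskyi~\cite{KM}. It uses only the basic properties of key
polynomials and Demazure atoms.

There are two main steps. Setting a variable to zero in a key polynomial performs
one pass of bubble sort on its index, and this gives the positive identity.
Comparing the positive identity with its mirror image then gives the alternating one.
\end{abstract}

\maketitle
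\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This note derives the Cauchy identities for staircase matrices from a few
computations with Demazure operators. We recall the two classical cases
(\S\ref{intro::classical}), state the theorem (\S\ref{intro::identities}), and
compare our argument with the earlier ones (\S\ref{intro::proof}). The layout of
the text is described in \S\ref{intro::structure}.

\subsection{The classical cases: rectangle and triangle}
\label{intro::classical}

The product of the series $(1-x_iy_j)^{-1}$ over the cells of a rectangle equals
$\sum_\lambda s_\lambda(x)s_\lambda(y)$. For a triangle, Lascoux~\cite{Las} found
an expansion in key polynomials and opposite Demazure atoms:
\begin{equation}
\label{eq::triangle}
\prod_{1\le i\le j\le N}\frac{1}{1-x_iy_j}=\sum_{d\in\bN^N}\kappa_d(x)\,a^d(y).
\end{equation}
Other proofs, and extensions to special shapes, are given in~\cite{FL,AE,CK,AGL}.

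\subsection{Staircase shapes and the two identities}
\label{intro::identities}

We keep the conventions of~\cite{KM}. Fix integers $\on=(0<n_1\le\dots\le n_m)$,
write $n=n_m$, and set
\[
\bbY_\on=\{(i,j)\colon 1\le j\le m,\ 1\le i\le n_j\},\qquad
\Omega_\on(x,y)=\prod_{(i,j)\in\bbY_\on}\frac{1}{1-x_iy_j}.
\]
Rows $i$ are numbered downwards and columns $j$ from left to right.

\subsubsection{\textbf{Keys and atoms}}
The \emph{Bruhat order} $\preceq$ on the rearrangements of a partition is generated
by $d\prec(ij)d$ for $i<j$ and $d_i>d_j$. We write $\kappa_d$ and $a_d$ for the key
polynomial and the Demazure atom of a composition $d$ (see \S\ref{sec::operators}).
With $w_0d$ denoting $d$ read backwards, their opposite versions are
\begin{equation}
\label{eq::opposite}
\kappa^d(y_1,\dots,y_m)=\kappa_{w_0d}(y_m,\dots,y_1),\qquad
a^d(y_1,\dots,y_m)=a_{w_0d}(y_m,\dots,y_1).
\end{equation}

\subsubsection{\textbf{Corners and arrays}}
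A corner of a diagram is a cell with no cell below it and none to its left. Mark
the corners of $\bbY_\on$, erase their rows and columns, and repeat until nothing
is left. The marked cells form the set $\St_\on$ of \emph{staircase corners}. It is
ordered by $(i,j)\succeq(i',j')$ if $i\ge i'$ and $j\le j'$.

An order-preserving map $A\colon\St_\on\to\bN$, extended by zero to $\bbY_\on$, is
called a \emph{$DL$-dense array}. It is determined by its vector of row sums
$\hor(A)\in\bN^n$, and also by its vector of column sums $\vrt(A)\in\bN^m$. These
arrays form the set $\DL_\on$. Those whose non-zero entries are the parts of a
partition $\lambda$ form the subset $\DL_\on(\lambda)$, which is empty if
$l(\lambda)>\#\St_\on$. We order $\DL_\on(\lambda)$ by $A\preceq B$ if
$\hor(A)\preceq\hor(B)$, and write $\mu^{\DL_\on(\lambda)}$ for its M\"obius function.

\subsubsection{\textbf{Sorting}}
A composition $d\in\bN^m$ is \emph{admissible} if
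\begin{equation}
\label{eq::admissible}
\#\{k\le j\colon d_k>0\}\ \le\ \#\{(i,k)\in\St_\on\colon k\le j\}
\end{equation}
for $j=1,\dots,m$. The bubble-sort map $\bbs_\on$ of~\cite{KM}, recalled in
Definition~\ref{alg::bs}, rearranges an admissible composition into the vector of
column sums of a $DL$-dense array.

\subsubsection{\textbf{The identities}}
The following is Theorem~A of~\cite{KM}, together with the comparison of orders
that enters its formulation.

\begin{theoremA}[Corollary~\ref{cor::Cauchy}]
\label{thm::main}
For every staircase shape $\on$,
\begin{align}
\label{eq::positive}
\Omega_\on(x,y)&=\sum_{A\in\DL_\on}\kappa_{\hor(A)}(x)
\sum_{\substack{d\text{ admissible}\\ \bbs_\on(d)=\vrt(A)}}a^d(y),\\
\label{eq::alternating}
\Omega_\on(x,y)&=\sum_{l(\lambda)\le\#\St_\on}\
\sum_{\substack{A,B\in\DL_\on(\lambda)\\ A\preceq B}}
\mu^{\DL_\on(\lambda)}_{A,B}\,\kappa_{\hor(A)}(x)\,\kappa^{\vrt(B)}(y).
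\end{align}
Moreover, for $A,B\in\DL_\on(\lambda)$ we have $\hor(A)\preceq\hor(B)$ if and only
if $\vrt(A)\preceq\vrt(B)$.
\end{theoremA}

\subsection{Earlier proofs and the present one}
\label{intro::proof}

Lascoux~\cite[Theorem~7]{Las} expressed $\Omega_\on$ through Demazure operators
applied to~\eqref{eq::triangle}. The explicit positive identity, written with a
``half-bubble-sort'' map, is due to Feigin, Khoroshkin and Makedonskyi~\cite{FKM}.
They used a Pieri rule for key polynomials and highest weight categories.
Pena~\cite{Pe} recently proved it bijectively by following right keys through RSK
insertion, using the description of right keys in~\cite{LP}. His method also covers
skew shapes.

The alternating identity was conjectured in~\cite{FKM} and proved in~\cite{KM}.
That proof describes the covering relations of $\DL_\on(\lambda)$, shows that
bubble sort is monotone, uses the distributivity of the lattice of Demazure
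modules, and establishes a Howe duality for staircase matrices.

Our proof needs none of these tools. It rests on two observations.
\begin{itemize}[leftmargin=2em]
\item \emph{Specialization.} Setting any one variable to zero turns a key
polynomial into a key polynomial or into zero, and the new index is computed by one
pass of bubble sort (Lemma~\ref{lem::specialization}). Every shape is obtained from
a triangle by repeating and then deleting rows. The deletions carry out the
algorithm of~\cite{KM} exchange by exchange, which gives~\eqref{eq::positive}.
\item \emph{Reflection.} Identity~\eqref{eq::positive} for the mirror image of
$\bbY_\on$ shows that the coefficient of $a_{\hor(A)}(x)$ in $\Omega_\on$ is
$\kappa^{\vrt(A)}(y)$ (Lemma~\ref{lem::reflection}). M\"obius inversion then
gives~\eqref{eq::alternating}. The agreement of the two orders comes out of the same
computation, so the poset $\DL_\on(\lambda)$ never has to be studied.
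\end{itemize}

Several ingredients are borrowed. We prove~\eqref{eq::triangle} in full, by the
telescoping argument of Fu and Lascoux~\cite[\S5]{FL}. Adding a cell with a Demazure
operator is Lascoux's device~\cite{Las}. Setting an inner variable to zero was
studied for Schubert polynomials by Bergeron and Sottile~\cite{BS}, and restriction
of Demazure crystals to an initial segment of the alphabet is used for truncated
staircases in~\cite{AE,AGL}. The half-bubble-sort of the reflected shape appears
in~\cite[Remark~1.45]{FKM}. What we believe to be new is the derivation of
Theorem~\ref{thm::main} from the two observations above.

\subsection{Structure of the note}
\label{intro::structure}

\begin{itemize}[leftmargin=2em]
\item \S\ref{sec::recollection} states the only result quoted in the proof of
Theorem~\ref{thm::main}, Fact~\ref{fact::keys}, and proves~\eqref{eq::triangle}.
\item \S\ref{sec::bubble} rewrites the bubble-sort algorithm as a sequence of passes.
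\item \S\ref{sec::Cauchy} proves Theorem~\ref{thm::main}.
\item \S\ref{sec::Howe} is a supplement. It reverses the logic of~\cite{KM} and
deduces the Howe duality of that paper from Theorem~\ref{thm::main} and standard
representation theory.
\item Appendix~\ref{sec::example} works out an example. An index of notation follows it.
\end{itemize}

\section{Recollection of Key Polynomials and the Triangular Kernel}
\label{sec::recollection}

\subsection{Demazure operators}
\label{sec::operators}

Let $s_i$ exchange the $i$-th and $(i+1)$-st variables, or the corresponding entries
of a composition. Let $p_id$ be the composition obtained from $d$ by putting
$d_i,d_{i+1}$ in weakly increasing order. The Demazure operator is
\[
\pi_if=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}}.
\]
It preserves degrees and commutes with multiplication by series symmetric in
$x_i,x_{i+1}$. Products of operators act from right to left.

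\begin{fact}[\cite{Dem,LS}]
\label{fact::keys}
For weakly decreasing $\lambda$ one has $\kappa_\lambda=a_\lambda=x^\lambda$, and for
$d\in\bN^N$
\[
\pi_i\kappa_d=\kappa_{p_id},\qquad
(\pi_i-1)a_d=\begin{cases}a_{s_id},&d_i>d_{i+1},\\ 0,&d_i=d_{i+1},\end{cases}
\qquad \kappa_d=\sum_{c\preceq d}a_c .
\]
Each of the families $\{\kappa_d\}$ and $\{a_d\}$ is a basis of $\bZ[x_1,\dots,x_N]$.
\end{fact}

The recursions show that appending a zero to $d$ changes neither $\kappa_d$ nor
$a_d$. They also show that adding $1$ to all entries of $d$ multiplies both by
$x_1\cdots x_N$.

The mirror image of $\pi_i-1$ is the operator
$\theta_i=\frac{y_i}{y_{i+1}-y_i}(1-s_i)$ on the variables $y$. Since $w_0$ reverses
the Bruhat order, \eqref{eq::opposite} gives
\begin{equation}
\label{eq::mirror}
\theta_ia^d=\begin{cases}a^{s_id},&d_i<d_{i+1},\\ 0,&d_i=d_{i+1},\end{cases}
\qquad\qquad \kappa^d=\sum_{e\succeq d}a^e .
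\end{equation}
Directly from the definitions,
\begin{equation}
\label{eq::cell}
\pi_i\frac1{1-tx_i}=\frac1{1-tx_i}\cdot\frac1{1-tx_{i+1}},\qquad
\theta_i\frac1{1-ty_{i+1}}=\frac1{1-ty_{i+1}}\cdot\frac{ty_i}{1-ty_i}.
\end{equation}

\subsection{The triangular kernel}

\begin{proposition}[Lascoux]
\label{prp::triangle}
Identity~\eqref{eq::triangle} holds for every $N\ge0$.
\end{proposition}

\begin{proof}[Proof (after Fu and Lascoux)]
Call the left side $\Delta$ and the right side $G$, and put $z_i=x_iy_i$. The case
$N=0$ is trivial. For $N\ge1$, the induction hypothesis in the variables
$x_1,\dots,x_{N-1}$ and $y_2,\dots,y_N$ reads
\[
U:=\prod_{1\le i<j\le N}\frac1{1-x_iy_j}
=\sum_{c\in\bN^{N-1}}\kappa_{(c,0)}(x)\,a^{(0,c)}(y).
\]
For $k=1,\dots,N$ we apply $T_k=(\pi_k\cdots\pi_{N-1})(\theta_{k-1}\cdots\theta_1)$
to both expressions for $U$.

Let $d$ be $c$ with a zero inserted in position $k$. The first factor of $T_k$ takes
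$\kappa_{(c,0)}$ to $\kappa_d$. The second takes $a^{(0,c)}$ to $a^d$ if
$c_1,\dots,c_{k-1}>0$, and to $0$ otherwise. So $T_kU$ is the part of $G$ in which the
first zero of $d$ is in position $k$. The terms of $G$ in which $d$ has no zero add up
to $z_1\cdots z_NG$. Hence $\sum_kT_kU=(1-z_1\cdots z_N)G$.

On the other hand, $(1-x_iy_{i+1})U$ is symmetric in $x_i,x_{i+1}$ and in
$y_i,y_{i+1}$. By~\eqref{eq::cell}, $\theta_iU=Uz_i/(1-z_i)$ and
$\pi_iU=U/(1-z_{i+1})$. Each operator in $T_k$ commutes with the factors created
before it acts, so
\[
T_kU=U\prod_{i<k}\frac{z_i}{1-z_i}\prod_{i>k}\frac1{1-z_i}
=z_1\cdots z_{k-1}(1-z_k)\,\Delta .
\]
The sum over $k$ telescopes to $(1-z_1\cdots z_N)\Delta$. Therefore $G=\Delta$.
\end{proof}

\section{Staircase Corners and the Bubble-Sort Algorithm}
\label{sec::bubble}

No polynomials occur in this section. We only restate the definitions of~\cite{KM}
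in a form suited to \S\ref{sec::Cauchy}.

\subsection{Staircase corners as matched brackets}
\label{sec::brackets}

Let $i_j$ be the row of the staircase corner in column $j$, with $i_j=0$ if there is
none. Put
\[
L_j=\{(i,k)\in\St_\on\colon k<j,\ i>i_j\}.
\]
The \emph{reflection} $(i,j)\mapsto(m+1-j,\,n+1-i)$ takes $\bbY_\on$ to a staircase
shape $\bbY_{\on^*}$ with $m$ rows and $n$ columns.

\begin{lemma}
\label{lem::corners}
\begin{enumerate}[label=(\roman*)]
\item The set $L_j$ consists of one staircase corner in each of the rows
$i_j+1,\dots,n_j$.
\item The reflection induces a bijection $A\mapsto A^*$ from $\DL_\on$ to
$\DL_{\on^*}$, with $\vrt(A^*)=w_0\hor(A)$ and $\hor(A^*)=w_0\vrt(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List rows $1,\dots,n_1$, then column $1$, then rows $n_1+1,\dots,n_2$, then column
$2$, and so on. Write an opening bracket for each row and a closing bracket for each
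column. A cell lies in $\bbY_\on$ exactly when its row precedes its column, and it is
a corner exactly when the two are also adjacent. Erasing that row and column deletes
the adjacent pair. So the staircase corners are the matched pairs of brackets.

The opening brackets inside a matched pair are matched inside it. If a closing
bracket is unmatched, all opening brackets before it are matched before it. This
proves~(i).

The reflection reverses the word and interchanges the two kinds of brackets, so it
preserves matched pairs. It also preserves the order on cells. This proves~(ii).
\end{proof}

\subsection{Bubble sort as a sequence of passes}

For $d\in\bN^m$ and $s=(i,k)\in\St_\on$ write $d_s=d_k$. If column $j$ contains a
staircase corner $t$, call $d$ \emph{dominant at $j$} when $d_s\ge d_j$ for all
$s\succ t$. If it contains none, call $d$ dominant at $j$ when $d_j=0$. The
compositions dominant at every $j$ are exactly the vectors $\vrt(A)$ with
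$A\in\DL_\on$.

\begin{algorithm}[{\cite[\S2.3]{KM}}]
\label{alg::bs}
Given an admissible $d$, perform the following step for $j=1,\dots,m$ in turn. While
$d$ is not dominant at $j$, form the set $X$ of staircase corners $s$ in the first
$j-1$ columns with $d_s<d_j$, take the rightmost maximal element $s$ of $X$, and
exchange $d_s$ with $d_j$. The final composition is $\bbs_\on(d)$.
\end{algorithm}

\begin{definition}
\label{def::pass}
The \emph{pass} $b_r$ is the partial map on compositions given by $b_r(e)=c$ if
$p_1\cdots p_{r-1}e=(0,c)$. If $p_1\cdots p_{r-1}e$ does not start with $0$, then
$b_r(e)$ is undefined. For $d\in\bN^m$ put
\[
\tilde d=(0^{n_1},d_1,0^{n_2-n_1},d_2,\dots,0^{n_m-n_{m-1}},d_m),\qquad
\hb_\on(d)=b_{n_m+1}\cdots b_{n_1+1}(\tilde d)\in\bN^n .
\]
\end{definition}

In words, $b_r$ takes the entry $e_r$ out and carries it past $e_{r-1},\dots,e_1$.
Whenever it meets an entry smaller than the carry, it exchanges the two. The pass is
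defined if the last carry is $0$.

We attach the $n$ zeros inserted in $\tilde d$ to the rows $1,\dots,n$. The $j$-th pass
of $\hb_\on$ then carries $d_j$ upwards through the rows $n_j,\dots,1$.

\begin{proposition}
\label{prp::bs=hbs}
The composition $\hb_\on(d)$ is defined if and only if $d$ is admissible. In that case
there is an array $A\in\DL_\on$ with $\bbs_\on(d)=\vrt(A)$ and $\hb_\on(d)=\hor(A)$.
Moreover, for every $A\in\DL_\on$,
\begin{equation}
\label{eq::fixed}
\bbs_\on(\vrt(A))=\vrt(A),\qquad \hb_\on(\vrt(A))=\hor(A).
\end{equation}
\end{proposition}

\begin{proof}
We run the two procedures side by side, writing $d$ for the current composition in
Definition~\ref{alg::bs}. Suppose that the input satisfies the first $j-1$
inequalities~\eqref{eq::admissible}, and that after $j-1$ steps and $j-1$ passes:
\begin{enumerate}[label=(\alph*)]
\item $d$ is dominant at $1,\dots,j-1$;
\item the row of each staircase corner $s$ in the first $j-1$ columns holds the entry
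$d_s$, and all other rows hold $0$.
\end{enumerate}
We show that the $j$-th pass is defined exactly when the $j$-th inequality holds, and
that (a) and (b) then hold with $j$ in place of $j-1$.

The rightmost maximal element of $X$ is the one in the lowest row. Indeed, that element
is maximal, and every element of $X$ to its right is smaller than it. An exchange
preserves~(a), because it raises $d_s$ to $d_j$, and $d_{s'}\ge d_j$ for all
$s'\succ s$ by maximality.

The corners in $L_j$ lie below all other staircase corners of the first $j-1$ columns.
As long as $X$ meets $L_j$, the composition is not dominant at $j$, so step $j$
exchanges $d_j$ with the lowest smaller entry in $L_j$. Each exchange decreases $d_j$,
so the next one takes place higher up. By (b) and Lemma~\ref{lem::corners}(i), these
are the exchanges made by the $j$-th pass in the rows $n_j,\dots,i_j+1$, with $d_j$ as
the carry. After them, $d_j\le d_s$ for all $s\in L_j$. There are two cases.

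\emph{Case $i_j>0$.} The $j$-th inequality follows from the previous one. The set $L_j$
consists of the staircase corners greater than $(i_j,j)$, so $d$ is now dominant at $j$
and the step ends. The pass finds $0$ in row $i_j$, leaves its carry there, and carries
$0$ to the top without further changes.

\emph{Case $i_j=0$.} The pass has reached the top, and $L_j$ consists of all staircase
corners in the first $j$ columns. The entry $d_j$ is the least of the $\#L_j+1$ entries
$d_j$ and $d_s$, $s\in L_j$. The other entries among $d_1,\dots,d_j$ vanish by~(a).
Since the first $j$ entries of the input have only been permuted, the $j$-th inequality
holds if and only if $d_j=0$. This is also the condition for the pass to be defined and
for $d$ to be dominant at $j$.

This completes the induction. After step $m$, (a) says that $d=\vrt(A)$ for some
$A\in\DL_\on$, and (b) says that the rows hold $\hor(A)$. Finally, any $\vrt(A)$ is
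admissible and the algorithm makes no exchange in it, which gives~\eqref{eq::fixed}.
\end{proof}

\section{Specialization, Reflection and the Cauchy Identities}
\label{sec::Cauchy}

\subsection{Setting a variable to zero}
\label{sec::specialization}

For a series $f$ in $x_1,\dots,x_N$ put
\[
\rho_rf=f(x_1,\dots,x_{r-1},0,x_r,\dots,x_{N-1}).
\]

\begin{lemma}
\label{lem::specialization}
We have $\rho_r\kappa_e=\kappa_{b_r(e)}$ if $b_r(e)$ is defined, and $\rho_r\kappa_e=0$
otherwise.
\end{lemma}

\begin{proof}
At $x_i=0$ the formula for $\pi_if$ reduces to $s_if$. Hence $\rho_i\pi_i=\rho_{i+1}$, and
\begin{equation}
\label{eq::rho}
\rho_r\kappa_e=\rho_1\pi_1\cdots\pi_{r-1}\kappa_e=\rho_1\kappa_{p_1\cdots p_{r-1}e}.
\end{equation}
It remains to show that $\rho_1\kappa_{(t,c)}=\delta_{t,0}\,\kappa_c$. Since
$\rho_1\pi_{i+1}=\pi_i\rho_1$, this claim for $c$ implies the claim for $p_ic$. So we
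may assume that $c$ is weakly decreasing. Insert $t$ into $c$, in position $k$ say, to
get a weakly decreasing $\lambda$. Then $(t,c)=p_1\cdots p_{k-1}\lambda$, and
\eqref{eq::rho} gives
\[
\rho_1\kappa_{(t,c)}=\rho_kx^\lambda=\delta_{t,0}\,x^c=\delta_{t,0}\,\kappa_c .\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm::hbs}
For every staircase shape,
$\displaystyle \Omega_\on(x,y)=\sum_{d\text{ admissible}}\kappa_{\hb_\on(d)}(x)\,a^d(y)$.
\end{theorem}

\begin{proof}
For strictly increasing heights $\overline r=(0<r_1<\dots<r_m\le n+m)$, let
$d[\overline r]\in\bN^{n+m}$ have the entry $d_j$ in position $r_j$ and zeros elsewhere.
We claim that
\begin{equation}
\label{eq::strict}
\Omega_{\overline r}(x,y)=\sum_{d\in\bN^m}\kappa_{d[\overline r]}(x)\,a^d(y).
\end{equation}
For $\overline r=(1,\dots,m)$ this is Proposition~\ref{prp::triangle}. Suppose that
$i=r_j<n+m$ and that $i+1$ is not one of the heights, and apply $\pi_i$
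to~\eqref{eq::strict}. Rows $i$ and $i+1$ differ only in column $j$, so
by~\eqref{eq::cell} the left side gains the cell $(i+1,j)$. On the right side $p_i$
moves $d_j$ to position $i+1$. We obtain~\eqref{eq::strict} with $r_j$ raised by one.
Raising first $r_m$, then $r_{m-1}$, and so on, proves the claim.

Now take $r_j=n_j+j$, so that $d[\overline r]=\tilde d$, and apply
$\rho_{n_m+1}\cdots\rho_{n_1+1}$. This sets $x_{r_1},\dots,x_{r_m}$ to zero and renumbers
the other variables. Column $j$ keeps $r_j-j=n_j$ cells, so the left side becomes
$\Omega_\on$. By Lemma~\ref{lem::specialization} and Proposition~\ref{prp::bs=hbs},
$\kappa_{\tilde d}$ becomes $\kappa_{\hb_\on(d)}$ for admissible $d$, and $0$ for all other $d$.
\end{proof}

This is the ``right'' Cauchy identity of~\cite{FKM}. Comparing coefficients shows that
$\hb_\on$ is the half-bubble-sort map of that paper, which explains our notation.

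\subsection{Reflecting the shape}

Since the atoms form a basis, $\Omega_\on$ has a unique expansion in the $a_c(x)$,
$c\in\bN^n$, with coefficients in $\bZ[y_1,\dots,y_m]$.

\begin{lemma}
\label{lem::reflection}
For $A\in\DL_\on$, the coefficient of $a_{\hor(A)}(x)$ in $\Omega_\on(x,y)$ is
$\kappa^{\vrt(A)}(y)$.
\end{lemma}

\begin{proof}
We have $\Omega_\on(x,y)=\Omega_{\on^*}(y_m,\dots,y_1;\,x_n,\dots,x_1)$.
By~\eqref{eq::opposite}, Theorem~\ref{thm::hbs} for $\on^*$ therefore reads
\[
\Omega_\on(x,y)=\sum_{c\text{ admissible for }\on^*}
\kappa^{w_0\hb_{\on^*}(c)}(y)\,a_{w_0c}(x).
\]
The term we want has $c=w_0\hor(A)=\vrt(A^*)$. By~\eqref{eq::fixed} and
Lemma~\ref{lem::corners}(ii), $w_0\hb_{\on^*}(c)=w_0\hor(A^*)=\vrt(A)$.
\end{proof}

\begin{corollary}
\label{cor::Cauchy}
Identities~\eqref{eq::positive} and~\eqref{eq::alternating} hold for every $\on$, and
$\hor$ and $\vrt$ induce the same order on each $\DL_\on(\lambda)$.
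\end{corollary}

\begin{proof}
For $B\in\DL_\on$ let $g_B(y)$ be the sum of $a^d(y)$ over the admissible $d$ with
$\bbs_\on(d)=\vrt(B)$. By Proposition~\ref{prp::bs=hbs}, grouping the terms in
Theorem~\ref{thm::hbs} gives
\[
\Omega_\on(x,y)=\sum_{B\in\DL_\on}\kappa_{\hor(B)}(x)\,g_B(y),
\]
which is~\eqref{eq::positive}. Fix $A\in\DL_\on(\lambda)$ and take the coefficient of
$a_{\hor(A)}(x)$ on both sides. Lemma~\ref{lem::reflection} and Fact~\ref{fact::keys} give
\begin{equation}
\label{eq::main}
\kappa^{\vrt(A)}(y)=\sum_{B\in\DL_\on(\lambda),\ B\succeq A}g_B(y).
\end{equation}
By M\"obius inversion, $g_A=\sum_{B\succeq A}\mu^{\DL_\on(\lambda)}_{A,B}\,\kappa^{\vrt(B)}$.
Substituting this into~\eqref{eq::positive} proves~\eqref{eq::alternating}.

By~\eqref{eq::fixed}, the atom $a^{\vrt(B)}$ occurs in $g_B$ and in no other $g_{B'}$. So
it occurs on the right of~\eqref{eq::main} exactly when $\hor(A)\preceq\hor(B)$.
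By~\eqref{eq::mirror}, it occurs on the left exactly when $\vrt(A)\preceq\vrt(B)$.
\end{proof}

The proof of Theorem~\ref{thm::main} is complete.

\begin{remark}
Suppose that $\lambda$ has $k=\#\St_\on$ parts, all distinct. For this case
\cite[Theorem~D(iv)]{KM} also evaluates the M\"obius function. That separate statement
about posets can be read off from the work of Bj\"orner and Wachs. List the staircase
corners from left to right, and let $u_1,\dots,u_k$ be their rows. A filling of them by
the parts of $\lambda$ is $DL$-dense exactly when each of its increasing pairs is also an
increasing pair of $u$. These fillings form a lower interval in the weak order on $S_k$,
that is, a generalized quotient. By \cite[\S\S3--4]{BW}, $\mu_{A,B}$ is $(-1)^{\ell}$ if
the Bruhat interval of $S_k$ from $A$ to $B$ has length $\ell$ and consists of $DL$-dense
fillings, and is $0$ if that interval contains any other filling.
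\end{remark}

\section{From the Cauchy Identities to Howe Duality}
\label{sec::Howe}

We work over $\mathbb C$. Let $\Mat_\on\subset\Mat_{n\times m}$ be the span of the matrix
units $v_{ij}$ with $(i,j)\in\bbY_\on$. Upper triangular matrices act on it from both
sides. Let $D_c\subset V_\lambda^{\mathfrak{gl}_n}$ and
$D_d^\op\subset(V_\lambda^{\mathfrak{gl}_m})^\op$ be the left and right Demazure modules
generated by the extremal vectors of weights $c$ and $d$. Their characters are $\kappa_c$
and $\kappa^d$. This section, unlike the previous ones, quotes two results from
representation theory.

\begin{fact}
\label{fact::rep}
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite{Ho})} $S^N(\Mat_{n\times m})$ is the direct sum of the modules
$H_\lambda=V_\lambda^{\mathfrak{gl}_n}\otimes(V_\lambda^{\mathfrak{gl}_m})^\op$ over
$\lambda\vdash N$ with $l(\lambda)\le\min(n,m)$. The summand $H_\lambda$ contains
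$\prod_k\bigl(\det(v_{ij})_{i,j\le k}\bigr)^{\lambda_k-\lambda_{k+1}}$.
\item \textup{(\cite{Ka,Li})} $V_\lambda$ has a weight basis $\bigsqcup_c\calB_c$, where $c$
runs over the rearrangements of $\lambda$, such that each $D_e$ is spanned by
$\bigsqcup_{c\preceq e}\calB_c$. Symmetrically, $V_\lambda^\op$ has a weight basis
$\bigsqcup_d\calB^d$ such that each $D_e^\op$ is spanned by $\bigsqcup_{d\succeq e}\calB^d$.
\end{enumerate}
\end{fact}

Put $M=S^N(\Mat_\on)$ and $\calF^\lambda=M\cap\bigoplus_{\nu\ge\lambda}H_\nu$, where $\ge$ is
the dominance order. Let $\pr_\lambda$ be the projection onto $H_\lambda$.

\begin{corollary}[{\cite[Theorem~B]{KM}}]
The map $\pr_\lambda$ induces an isomorphism of bimodules
\[
\calF^\lambda\Big/\sum_{\nu>\lambda}\calF^\nu\ \simeq\
E_\lambda:=\sum_{A\in\DL_\on(\lambda)}D_{\hor(A)}\otimes D^\op_{\vrt(A)}\ \subset\ H_\lambda .
\]
\end{corollary}

\begin{proof}
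Let $A\in\DL_\on(\lambda)$. The monomial $v^A=\prod v_{ij}^{A_{ij}}$ lies in $\calF^\lambda$,
because the weight $\hor(A)$ occurs in $V_\nu$ only for $\nu\ge\lambda$. Up to permutations
of rows and columns, $v^A$ equals $\prod_kv_{kk}^{\lambda_k}$, which occurs in the product
of minors in Fact~\ref{fact::rep}(i). For the standard $U(n)\times U(m)$-invariant
Hermitian form, distinct monomials are orthogonal, and so are distinct $H_\nu$. Hence
$\pr_\lambda v^A\ne0$. This vector has the extremal weight $(\hor(A),\vrt(A))$, so it
generates $D_{\hor(A)}\otimes D^\op_{\vrt(A)}$. We can therefore choose a subspace
$C_\lambda\subset\calF^\lambda$ that $\pr_\lambda$ maps isomorphically onto $E_\lambda$.

If $\bbs_\on(d)=\vrt(A)$, then $d\succeq\vrt(A)$ by~\eqref{eq::main} and~\eqref{eq::mirror}.
So $E_\lambda$ contains the direct sum of the spaces
$D_{\hb_\on(d)}\otimes\operatorname{span}\calB^d$ over the admissible rearrangements $d$ of
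$\lambda$. By~\eqref{eq::mirror}, $\calB^d$ has character $a^d$. Theorem~\ref{thm::hbs} now
gives $\sum_\lambda\dim C_\lambda\ge\dim M$.

Let $f=\sum_\nu f_\nu$ with $f_\nu\in C_\nu$. If $\nu$ is minimal among the indices with
$f_\nu\ne0$, then $\pr_\nu f=\pr_\nu f_\nu\ne0$. So the sum of the $C_\nu$ is direct, and by
dimension it equals $M$. If $f\in\calF^\lambda$, the same remark shows that every such
minimal $\nu$ satisfies $\nu\ge\lambda$. Thus $\calF^\lambda=\bigoplus_{\nu\ge\lambda}C_\nu$
for all $\lambda$. Hence $\pr_\lambda$ maps $\calF^\lambda$ onto $E_\lambda$ with kernel
$\sum_{\nu>\lambda}\calF^\nu$.
\end{proof}

\appendix
\section{A worked example}
\label{sec::example}

We take $\on=(2,3,3,4)$ and $\lambda=(2,2,1,1)$, as in the appendix of~\cite{KM}. The bracket
word is $(\,(\,)\,(\,)\,)\,(\,)$, so the staircase corners are $(2,1)$, $(3,2)$, $(1,3)$ and
$(4,4)$. For $d=1122$ the four passes, with the carried entry in bold, are
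\[
\tilde d=00\mathbf{1}01202\ \xrightarrow{b_3}\ 010\mathbf{1}202\ \xrightarrow{b_4}\
011\mathbf{2}02\ \xrightarrow{b_4}\ 1120\mathbf{2}\ \xrightarrow{b_5}\ 1122 .
\]
The poset $\DL_\on(\lambda)$ is a chain of three arrays, listed here from the smallest:
\[
\begin{array}{c|c|c|c}
\hor(A)&\vrt(A)&g_A\text{ in atoms}&g_A\text{ in keys}\\ \hline
1221&2211&a^{2211}+a^{2121}+a^{1221}&\kappa^{2211}-\kappa^{2112}\\
1212&2112&a^{2112}&\kappa^{2112}-\kappa^{1212}\\
1122&1212&a^{1212}+a^{1122}&\kappa^{1212}
\end{array}
\]
The last two columns give the coefficient of $\kappa_{\hor(A)}(x)$ in~\eqref{eq::positive}
and in~\eqref{eq::alternating}.

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$\bbY_\on$, $\Omega_\on$, $\St_\on$ & shape, kernel, staircase corners & \S\ref{intro::identities}\\
$\DL_\on(\lambda)$, $\hor$, $\vrt$ & $DL$-dense arrays, row and column sums & \S\ref{intro::identities}\\
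$\pi_i$, $\theta_i$, $p_i$ & operators on keys, opposite atoms, indices & \S\ref{sec::operators}\\
$\on^*$, $A^*$ & reflected shape and array & \S\ref{sec::brackets}\\
$\bbs_\on$ & bubble sort & Def.~\ref{alg::bs}\\
$b_r$, $\hb_\on$ & pass, half-bubble-sort & Def.~\ref{def::pass}\\
$\rho_r$ & setting the $r$-th variable to zero & \S\ref{sec::specialization}
\end{tabular}
\end{center}

\begin{thebibliography}{FKM}

\bibitem[AE]{AE} O.~Azenhas, A.~Emami, \emph{An analogue of the Robinson--Schensted--Knuth
correspondence and non-symmetric Cauchy kernels for truncated staircases}, arXiv:1310.0341.

\bibitem[AGL]{AGL} O.~Azenhas, T.~Gobet, C.~Lecouvey, \emph{Non symmetric Cauchy kernel,
crystals and last passage percolation}, arXiv:2212.06587.

\bibitem[BS]{BS} N.~Bergeron, F.~Sottile, \emph{Schubert polynomials, the Bruhat order, and
the geometry of flag manifolds}, Duke Math. J. \textbf{95} (1998).

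\bibitem[BW]{BW} A.~Bj\"orner, M.~Wachs, \emph{Generalized quotients in Coxeter groups},
Trans. Amer. Math. Soc. \textbf{308} (1988).

\bibitem[CK]{CK} S.-I.~Choi, J.-H.~Kwon, \emph{Lakshmibai--Seshadri paths and non-symmetric
Cauchy identity}, arXiv:1611.10089.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Une nouvelle formule des caract\`eres},
Bull. Sci. Math. \textbf{98} (1974).

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, Ie.~Makedonskyi, \emph{Cauchy identities for
staircase matrices}, arXiv:2411.03117.

\bibitem[FL]{FL} A.~M.~Fu, A.~Lascoux, \emph{Non symmetric Cauchy kernels for the classical
groups}, arXiv:math/0612828.

\bibitem[Ho]{Ho} R.~Howe, \emph{Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond}, The Schur Lectures (1992), Israel Math. Conf. Proc.
\textbf{8}, 1995.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure
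character formula}, Duke Math. J. \textbf{71} (1993).

\bibitem[KM]{KM} A.~Khoroshkin, Ie.~Makedonskyi, \emph{Bubble sort and Howe duality for
staircase matrices}, arXiv:2502.21184.

\bibitem[LP]{LP} L.~Lapointe, L.~Pena, \emph{A new characterization of right keys, and the
$m$-symmetric Schur functions at $t=0$}, arXiv:2608.13276.

\bibitem[Las]{Las} A.~Lascoux, \emph{Double crystal graphs}, Studies in Memory of Issai
Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003.

\bibitem[LS]{LS} A.~Lascoux, M.-P.~Sch\"utzenberger, \emph{Keys \& standard bases}, Invariant
Theory and Tableaux, IMA Vol. Math. Appl. \textbf{19}, Springer, 1990.

\bibitem[Li]{Li} P.~Littelmann, \emph{Contracting modules and standard monomial theory for
symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem[Pe]{Pe} L.~Pena, \emph{Cauchy identities for skew Ferrers shapes via RSK and keys},
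arXiv:2609.15852.

\end{thebibliography}

\end{document}
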